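# Stable advection-induced pulses and the exact propagation boundary in a FitzHugh–Nagumo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pulses in the FitzHugh–Nagumo model with advection of the activator. Kneer, Obermayer and Dahlem gave an approximate propagation boundary for this model and predicted that advection can induce stable propagation in a non-excitable medium. We prove this prediction for every time-scale ratio and every threshold parameter $1<\beta<\sqrt3$. For $\beta\ge\sqrt3$ no advection produces a pulse. Near $\beta=\sqrt3$ we determine the boundary for all advection strengths. Below it there are exactly two single pulses: the faster is nonlinearly stable all the way to the fold, and the slower is unstable. The boundary is convex, and the earlier formula, with exact coefficients, is one of its tangents. We give a replacement whose relative error tends to zero uniformly in the advection strength.

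## I. Introduction

Excitation waves in chemical and neural media can be accelerated, slowed or extinguished by an electric field or by front curvature. In one dimension both effects are modelled by an advection term. The basic question is which advection strengths allow a stable pulse.

Zykov [1] derived a critical advection strength from the nonlinear eikonal equation. Hagberg and Meron [2] studied advective propagation failure in a related model. Kneer, Obermayer and Dahlem [3] observed that the eikonal threshold fails in non-excitable media, and obtained a critical surface by intersecting the formal fast and slow wave speeds of Ref. [4]. These works are formal or numerical.

The rigorous theory concerns zero advection. For small $\varepsilon$, fast and slow pulses exist [5,6], the fast pulse is stable [7–9], and the slow pulse is unstable [10]. Arioli and Koch [11] proved existence and stability at $\varepsilon=0.01$ by computer. The closest result is due to Krupa, Sandstede and Szmolyan [12]. They showed that, for a nearly balanced cubic, the two branches join in a curve with a single fold.

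Advection only reparametrizes the wave profiles, but it moves the fold and changes the eigenvalue problem. In particular, the same profile can be stable for one advection strength and unstable for another. Our main step is a stability criterion that holds uniformly in the advection strength and up to the fold. We know of no earlier proof of stability on the entire fast branch of the cubic model, even without advection.

## II. FitzHugh–Nagumo pulses with advection

### A. Model and co-moving frame

With the diffusion coefficient scaled to one, the model of Ref. [3] is
$$u_t=f(u)-v+u_{xx}+Au_x,\qquad v_t=\varepsilon(u+\beta),\qquad f(u)=3u-u^3,\tag{1}$$
where $\varepsilon>0$ and $\beta>1$. The rest state is $(-\beta,-h)$, with $h=\beta(3-\beta^2)$. A wave depending on $\xi=x+ct$ satisfies
$$u''-su'+f(u)=v,\qquad v'=\delta(u+\beta),\qquad s=c-A,\quad \delta=\varepsilon/c.\tag{2}$$
We take $c>0$; the opposite direction corresponds to $A\to-A$.

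A *pulse* is a nonconstant solution of Eq. (2) that tends to the rest state at both ends. It is *single* if $\{u>-1\}$ is an interval containing exactly one zero of $u'$. Translates are identified. We write
$$w=u+\beta,\qquad z=v+h,\qquad \alpha=3(\beta^2-1),\qquad g(w)=f(w-\beta)+h .$$

### B. Front and back

For $\beta\le\sqrt3$ we have $g=-w(w-w_2)(w-w_3)$, with $w_{2,3}=\frac32\beta\mp\sqrt{3-\frac34\beta^2}$ and $w_2\le\beta$. At $\delta=0$, $v=-h$, Eq. (2) has a front $W$ given by
$$W'=P(W+\beta),\qquad P(w)=\frac{w(w_3-w)}{\sqrt2},\qquad s=c_0:=\frac{w_3-2w_2}{\sqrt2}.$$
The back $-W$ has the same speed at $v=h$. As $\beta\uparrow\sqrt3$, $c_0\sim h/\sqrt2$.

Let $T_\mu p(\xi)=\int_0^\infty e^{-\mu y}p(\xi-y)\,dy$ and $\chi=e^{-c_0\xi}W'$. In the variable $t=(W+\beta)/w_3$, the measure $\chi\,d\xi$ is proportional to $t^{-\gamma}(1-t)^\gamma dt$, where $\gamma=1-2w_2/w_3$. Beta integrals give
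$$\frac{\int\chi\,(W+\beta)}{\int\chi}=w_2,\qquad 
\kappa:=\frac{\int\chi\,T_0(W+\beta)}{\int\chi W'}=\frac{12\,[\psi(2)-\psi(1+\gamma)]}{w_3^2(1-\gamma^2)},\tag{3}$$
where $\psi$ is the digamma function. At $\beta=\sqrt3$, $\kappa=1$.

### C. Stability

We measure perturbations $(p,q)$ by
$$\|p\|_{H^1}+\|q\|_{L^2}+\|e^{-\omega\xi}(p,q)\|_{L^2},$$
for a suitable $\omega>0$. A pulse is *stable* if solutions that start close to it stay close to one of its translates, and converge to that translate exponentially in the weighted term and uniformly in $u$. It is *unstable* if the linearization has a positive eigenvalue with an exponentially localized eigenfunction.

## III. Theory

### A. Propagation boundary

**Proposition 1.** *A pulse can exist only if $\beta<\sqrt3$, $0<s<c_0$ and $\delta\le3s$. In particular, it requires $A>-c_0$ and $\varepsilon<3c_0(c_0+A)$.*

*Proof.* The exponents at the rest state solve $\nu^3-s\nu^2-\alpha\nu=\delta$. None is imaginary, and continuation from small $\delta$ shows that exactly one, $\nu_+$, has positive real part. So pulses decay exponentially. Multiplying $w''-sw'+g(w)=z$ by $w'$ and by $w$ gives
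$$s\int w'^2=\delta\int w^2,\qquad \int w'^2=\int wg(w)\le3\int w^2 .$$
Hence $0<\delta\le 3s$.

Since $u'''=su''-f'(u)u'+\delta w$, the open sets
$$\Omega_+=\{u>1,\ u'>0,\ u''>0\},\qquad \Omega_-=\{u<-\beta,\ u'<0,\ u''<0\}$$
are forward invariant, and no pulse meets them. Thus $w,w',z>0$ up to the first critical value $w_m$. On this stretch $w'^2/2+\int_0^wg$ increases, so
$$0<\int_0^{w_m}g=\tfrac14w_m^2\left[2(3-\beta^2)-(2\beta-w_m)^2\right].$$
This forces $\beta<\sqrt3$. Also $g(w_m)\ge z>0$, so $w_m<w_3$.

Suppose $s\ge c_0$, and regard $p=w'$ as a function of $w$. Then $p\,p_w>c_0p-g$, whereas $PP_w=c_0P-g$. Since $\nu_+>P_w(0)$, we get $p>P$ on $(0,w_m]$. This contradicts $p(w_m)=0$. ∎

Let $\Gamma_\beta$ be the set of $(s,\delta)$ for which a single pulse exists. It does not depend on $A$. By Eq. (2), the supremum of the $\varepsilon$ that admit a single pulse is
$$\varepsilon_{cr}(A,\beta)=\sup_{(s,\delta)\in\Gamma_\beta}\delta\,(s+A)_+ .\tag{4}$$
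This is convex in $A$. Our results are as follows.

**Theorem 1 (all thresholds).** *Let $1<\beta<\sqrt3$. There is a branch of single pulses $s(\delta)=c_0-\kappa\delta+O(\delta^2)$, $0<\delta\le\delta_0(\beta)$, with these properties.*

*(a) For every $A$ with $c=s(\delta)+A>0$, the pulse is stable if $c>-\delta s'(\delta)$ and unstable if $c<-\delta s'(\delta)$.*

*(b) For every $\varepsilon>0$, Eq. (1) has a stable pulse whenever*
$$A>A_+(\varepsilon):=\min_{0<\delta\le\delta_0}\left[\varepsilon/\delta-s(\delta)\right].$$

*(c) As $\varepsilon\to0$, $A_+=-c_0+2\sqrt{\kappa\varepsilon}+O(\varepsilon)$, and there is no pulse of any kind for $A<A_+-C\varepsilon$.*

**Theorem 2 (weakly excitable media).** *There is $\beta_*<\sqrt3$ such that the following holds for $\beta_*<\beta<\sqrt3$ and all $A>-c_0$.*

*(a) Equation (1) has exactly two single pulses for $0<\varepsilon<\varepsilon_{cr}$, one for $\varepsilon=\varepsilon_{cr}$, and none for $\varepsilon>\varepsilon_{cr}$.*

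*(b) For every $\varepsilon<\varepsilon_{cr}$, the faster pulse is stable and the slower one is unstable.*

*(c) Put $E=12\sqrt6\,e^{-\ell}$ and $\hat\delta=2(c_0-E)/\ell$. Then, uniformly in $A>-c_0$,*
$$\varepsilon_{cr}(A,\beta)=\bigl(1+O(h^{1/3})\bigr)\max_{\ell:\ E<c_0}\ \hat\delta\,\bigl(A+c_0-\hat\delta-E\bigr).\tag{5}$$

In the range of Theorem 2, $\varepsilon_{cr}$ increases strictly from $0$ to $\infty$ with $A$. Its inverse is the critical advection strength $A_{cr}(\varepsilon,\beta)$.

### B. Advection–velocity relation for the fast and slow waves

We construct the pulses by the Shilnikov method, as in Ref. [12]. Fix $\beta_1>1$. All constants are uniform for $\beta\in[\beta_1,\sqrt3]$. We take $s$ near $c_0$ and $|\delta|$ small.

The outer branches $u_\pm(v)$ of $f(u)=v$ persist as slow manifolds $S_\pm$, smooth to any prescribed finite order [13]. In a box $|a|,|b|\le\rho$ around $S_+$ there are Fenichel coordinates [13] with
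$$a'=\Lambda_ua,\qquad b'=-\Lambda_sb,\qquad y'=\delta(1+ab\Lambda).\tag{6}$$
The rates $\Lambda_u,\Lambda_s$ are positive and bounded away from zero. We have rescaled $y$ using $u+\beta>0$. The front enters through $b=\rho$, and the back leaves through $a=-\rho$.

We use Deng's lemma [14] in the following form. For large $L$, Eq. (6) has a unique solution with $b(0)=\rho$, $a(L)=-\rho$ and $y(0)=y_0$. For some $\eta>0$ it satisfies
$$a=O(e^{-\eta(L-\xi)}),\qquad b=O(e^{-\eta\xi}),\qquad y-y_0-\delta\xi=O(e^{-\eta L}).$$
The same bounds hold for derivatives up to order ten in $L$, $y_0$ and the parameters.

*Entry.* The unstable manifold of the rest state meets $b=\rho$ at a point $(a_{in},y_{in})$. Its variation along the front satisfies
$$\dot u''-c_0\dot u'+f'(W)\dot u=\dot s\,W'+\dot\delta\,T_0(W+\beta).$$
Testing with $\chi$ gives $a_{in}=C_1(s-S(\delta))$, with smooth $C_1>0$ and $S(\delta)=c_0-\kappa\delta+O(\delta^2)$.

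*Exit.* At $\delta=0$ the back at level $v$ has a speed $c_b(v)$ that is odd in $v$, with $c_b'>0$ and $c_b(h)=c_0$. Hence $W^s(S_-)$ meets $a=-\rho$ in a curve $y=y_{out}+bC_2$, with $C_2$ smooth. The difference $\Theta=y_{out}-y_{in}$ satisfies
$$\Theta|_{\delta=0}=\int_{-h}^{c_b^{-1}(s)}\frac{dv}{u_+(v)+\beta}\asymp s+c_0 .$$

Matching at both ends gives
$$s=S(\delta)-R_1,\qquad \delta L=\Theta(s,\delta)+R_2 .\tag{7}$$
Here $R_1=-a(0)/C_1>0$, and both $R_j$ are $O(e^{-\eta L})$ in $C^{10}$. By contraction, Eq. (7) has a unique local solution $(s,\delta)(L)$ for each large $L$, with bounded derivatives up to order ten.

If $\delta>0$, the flow on $S_-$ tends to the rest state, so this solution is a pulse. It is single. Indeed, on the plateau $p=u'$ satisfies $p''-sp'+f'(u)p=\delta w>0$ with $f'(u)<0$. So $p$ has no nonnegative interior maximum and vanishes exactly once.

Dots now denote derivatives along this family. Fix a large $N$ and call $L\ge N\log(3/h)$ the *far range*. There Eq. (7) gives
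$$\delta\asymp h/L,\qquad -\dot\delta\asymp\delta/L,\qquad s=S(\delta)+O(\delta^{10}),\tag{8}$$
and the last relation may be differentiated twice with the same error. In particular $\dot s>0$.

The next proposition is proved in Appendices A and B.

**Proposition 2.** *Let $\beta$ be close to $\sqrt3$. Then $\delta>0$ exactly for $L>L_*$, where $s(L_*)=\delta(L_*)=0$ and $L_*\to\infty$ as $h\to0$. These solutions are all the single pulses. With $\ell=\sqrt6L+\mathrm{const}$ and $E=12\sqrt6e^{-\ell}$, they satisfy*
$$s=c_0-\delta-E+O(h^{7/5}),\qquad \delta\ell=2(c_0-E)+O(h^{7/5}).\tag{9}$$
*Outside the far range, Eq. (9) may be differentiated twice with errors $O(h^{11/10})$.*

The following criterion is proved in Sec. IV.

**Proposition 3.** *There is $L_0$, depending only on $\beta_1$, with the following property. Let $L\ge L_0$ and $\delta>0$, and let $A$ be arbitrary with $c=s+A>0$. Put $\varepsilon=\delta(s+A)$ and differentiate at fixed $A$. The pulse is stable if $\dot s\dot\varepsilon<0$ and unstable if $\dot s\dot\varepsilon>0$.*

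### C. Critical velocity and critical advection strength

*Proof of Theorem 1.* For fixed $\beta$, Eq. (8) lets us parametrize the family by small $\delta$, with $s'=-\kappa+O(\delta)$ and $s''=O(1)$. Since $d\varepsilon/ds=\delta+c/s'$, Proposition 3 gives (a).

For (b), put $A(\delta)=\varepsilon/\delta-s(\delta)$. The function $\delta^2A'(\delta)=-\varepsilon-\delta^2s'(\delta)$ increases strictly if $\delta_0$ is small. So every $A>A_+$ is attained at a point with $A'(\delta)<0$. This is the stability condition in (a).

The expansion of $A_+$ follows from that of $s(\delta)$. For the rest of (c), consider any pulses with $\varepsilon\to0$ and $A\le-c_0+3\sqrt{\kappa\varepsilon}$. Since $c>0$, we have $0<c_0-s<3\sqrt{\kappa\varepsilon}$.

Also $\delta\to0$. Otherwise the comparison in Proposition 1 shows that a limiting unstable manifold enters the open set $\Omega_+$, which is impossible.

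If $s>S(\delta)+\delta^2$, then $a_{in}\ge\delta^2/C$. The orbit then leaves the box through $a=\rho$ within time $O(\log(1/\delta))$ and enters $\Omega_+$. Therefore $s\le c_0-\kappa\delta+C\delta^2$. It follows that $\delta=O(\sqrt\varepsilon)$ and
$$A=\varepsilon/\delta-s\ge-c_0+2\sqrt{\kappa\varepsilon}-O(\varepsilon).\qquad∎$$

*Proof of Theorem 2.* Let dots denote $d/d\ell$. Outside the far range, $\ell\asymp\log(1/h)$, and up to errors $O(h^{11/10})$,
$$\dot s=E-\dot\delta,\quad \ddot s=-E-\ddot\delta,\quad \ell\dot\delta=2E-\delta,\quad \ell\ddot\delta=-2(E+\dot\delta).\tag{10}$$
Together with Eq. (9), this gives $\dot s\gtrsim h/\ell^2$. Thus $s$ increases from $0$ to $c_0$ along the whole family. The pulses with $s+A>0$ therefore form an interval, and $\varepsilon$ tends to zero at both of its ends.

At a critical point of $\varepsilon$ we have $\dot\delta<0$, and the velocity is
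$$c_{cr}=-\delta\dot s/\dot\delta.\tag{11}$$
Consequently
$$|\dot\delta|\,\ddot\varepsilon=\delta(\ddot\delta\dot s-\dot\delta\ddot s)-2\dot\delta^2\dot s=:\Phi .$$
In the far range, Eq. (8) gives $\Phi=|\dot\delta|^3(2S'+\delta S'')+O(\delta^{10})<0$. Outside it, $\dot\delta<0$ implies $\delta\asymp h/\ell$ and $E+|\dot\delta|\gtrsim h/\ell^2$. Equation (10) then gives
$$\Phi\le-(E+|\dot\delta|)\left(\frac{\delta E}{\ell}+2\dot\delta^2\right)+O(h^{31/10})\lesssim-\frac{h^3}{\ell^6}.$$
Every critical point is thus a nondegenerate maximum, so there is exactly one. This proves (a), and Proposition 3 gives (b).

For (c), consider the maximizer of $\varepsilon$ and the maximizer in Eq. (5). At both of them, Eqs. (8) and (9) give
$$\delta=\hat\delta\,(1+O(h^{1/3})),\qquad c_0-s=(\hat\delta+E)(1+O(h^{1/3})).$$
At the first, Eqs. (8), (10) and (11) give $c\ge(c_0-s)/2$. The same calculation at the second gives $A+c_0-\hat\delta-E\ge(\hat\delta+E)/2$. The subtraction in Eq. (5) therefore preserves the relative error. Evaluating each function at the other's maximizer proves (c). ∎

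## IV. Stability of the pulses

We now prove Proposition 3. Throughout, $o(1)$ refers to $L\to\infty$, uniformly in $\beta$, $c>0$ and $\operatorname{Re}\mu\ge0$.

### A. Reduction to front and back

Put $r=\delta+e^{-\eta L}$ and $\sigma=s/2$. Equation (7) gives
$$\delta L\le C,\qquad |s-c_0|\le Cr,\qquad s\le C(\delta L+e^{-\eta L}).\tag{12}$$
Shift $\xi$ and $L$ by bounded constants so that the front is at $\xi_1=0$ and the back at $\xi_2=L$. Deng's lemma and smooth dependence on parameters give
$$|u-W(\xi)|\le Cre^{\eta|\xi|},\qquad |u+W(\xi-L)|\le Cre^{\eta|\xi-L|},\tag{13}$$
and the same bounds for first derivatives. Outside fixed neighbourhoods of the $\xi_j$ we have $f'(u)\le-\alpha_0$, where $\alpha_0=\frac32(\beta_1^2-1)$. Decrease $\eta$ so that $(\sigma+5\eta)^2\le\sigma^2+\alpha_0/2$.

Write the eigenvalue as $\lambda=c\mu$. The inhibitor equation gives $q=\delta T_\mu p$. After removing a factor $e^{\sigma\xi}$ from $p$, we are left with the operator
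$$\mathcal L(\mu)=H+c\mu+\delta T_{\mu+\sigma},\qquad H=-\partial_\xi^2+\sigma^2-f'(u).$$
We use the spaces $L^2_\omega$ with norm $\|e^{-\omega\xi}\cdot\|_{L^2}$, and study $\mathcal L$ on $L^2_\eta$. For $\omega>0$ we have $\|T_{\mu+\sigma}\|\le1/\omega$. The translation mode $Y=e^{-\sigma\xi}u'$ satisfies $\mathcal L(0)Y=0$.

The operator $H$ has two wells. Each is modelled by $H_\infty=-\partial_\xi^2+c_0^2/4-f'(W)$, whose ground state is $\phi=e^{-c_0\xi/2}W'/n>0$, normalized in $L^2$, with eigenvalue zero. Define
$$m(\mu)=\langle T_{\mu+c_0/2}\phi,\phi\rangle,\qquad B=\frac{2\beta}{n}\int e^{-c_0\xi/2}\phi .$$
The function $m$ is the Laplace transform of a positive, exponentially decaying function. Also $\operatorname{Re}m\ge0$, because $T_{\mu+c_0/2}$ is accretive. Equation (3) gives
$$m'(0)=-\kappa,\qquad B=\frac{2\beta}{w_2}\,m(0)\ge2m(0).\tag{14}$$

The next lemma is a double-well reduction in the manner of Ref. [15]. It is proved in Appendix C.

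**Lemma 4.** *For some fixed $\lambda_0>0$, the spectral projection $\Pi$ of $H$ below $\lambda_0$ has rank two. Both $\Pi$ and $(H-\zeta)^{-1}(1-\Pi)$ are uniformly bounded on $L^2_\omega$ for $|\omega|\le\sigma+3\eta$ and $\operatorname{Re}\zeta\le\lambda_0$. The range of $\Pi$ has a real orthonormal basis with*
$$\left\|e^{(\sigma+2\eta)|\xi-\xi_j|}\bigl(\phi_j-\phi(\cdot-\xi_j)\bigr)\right\|_{L^2}\le Cr .$$
*Put $H_{ij}=\langle H\phi_j,\phi_i\rangle$, $J=-H_{12}$ and $J_*=|J|e^{\sigma L}$. Then $J_*\le Ce^{-\eta L}$, and $J_*\le C\delta e^{-\eta L}$ if $J<0$. Up to errors $O(r(\delta+J_*))$,*
$$H_{11}=-\delta m(0)-Je^{-\sigma L},\qquad H_{22}=\delta(B-m(0))-Je^{\sigma L}.\tag{15}$$

Let $Q=1-\Pi$ and $T=T_{\mu+\sigma}$. By Eq. (12) and a Neumann series, $Q\mathcal LQ$ has a uniformly bounded inverse $\mathcal R$ on $QL^2_\omega$ for $N_0/L\le\omega\le\eta$, where $N_0$ is a large constant. Hence $\mathcal L(\mu)$ is invertible exactly when $\mathcal D(\mu)=\det M(\mu)\ne0$, where
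$$M_{ij}=c\mu\,\delta_{ij}+H_{ij}+\delta\langle T\phi_j,\phi_i\rangle-\delta^2\langle T\mathcal RQT\phi_j,\phi_i\rangle .$$
For $k\le2$, the $k$-th $\mu$-derivative of the last term is
$$O\!\left(\delta^2\omega^{-2}(\omega^{-1}+c)^k\,e^{\omega(\xi_i-\xi_j)}\right).$$
We take $\omega=N_0/L$ for the entry $(2,1)$ and $\omega=\eta$ for the other entries.

The term $\langle T\phi_j,\phi_i\rangle$ is the Laplace transform of $e^{-\sigma y}\int\phi_i(\xi)\phi_j(\xi-y)\,d\xi$. By Lemma 4, this kernel is:

- for $i=j$, the kernel of $m$ plus $O(re^{-\eta y})$;
- for $(1,2)$, of size $O(e^{-\eta(L+y)})$;
- for $(2,1)$, the positive function $e^{-\sigma y}\int\phi(\xi-L)\phi(\xi-y)\,d\xi$ plus $O(re^{-\eta|y-L|})$.

Let $K$ be the Laplace transform of this last positive function. Then $K'(0)<0$, and $-K'(0)\asymp L$ when $\sigma L\le1$.

Introduce the divided differences $F^{[1]}=(F-F(0))/\mu$ and $F^{[2]}=(F^{[1]})^{[1]}$. They are bounded by the suprema of $|F'|$ and $|F''|$ over the half-plane. In particular $K^{[k]}=O(L^k)$. With $\tilde J=J\cosh\sigma L$, we obtain
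$$\begin{aligned}
&M_{jj}(0)=O(\delta+J_*),\qquad \operatorname{tr}M(0)=\delta B-2\tilde J+O(r(\delta+J_*)),\\
&M_{jj}^{[1]}=c+\delta m^{[1]}+O(r(c+\delta)),\qquad M_{jj}^{[2]}=\delta m^{[2]}+O(r\delta+\delta^2c^2),\\
&M_{12}(0)=-J+O(\delta e^{-\eta L}),\qquad M_{21}(0)=O(J_*+\delta L),\\
&M_{12}^{[1]}=O(e^{-\eta L}(c+\delta)),\qquad M_{12}^{[2]}=O(e^{-\eta L}(\delta+\delta^2c^2)),\\
&M_{21}^{[k]}=\delta K^{[k]}+O\bigl(\delta rL^k+\delta^2L^2(L+c)^k\bigr),\qquad k=1,2 .
\end{aligned}\tag{16}$$

### B. Excluding unstable eigenvalues

Since $\mathcal D(0)=0$, we have the exact identities
$$\mathcal D(\mu)=\mu\mathcal D'(0)+\mu^2G(\mu),\qquad G=\det M^{[1]}+\operatorname{tr}\bigl(\operatorname{adj}M(0)\,M^{[2]}\bigr),$$
and $\mathcal D'(0)=\operatorname{tr}(\operatorname{adj}M(0)\,M'(0))$. Insert Eq. (16), and use that $J_*$ and $e^{-\eta L}$ dominate any power of $L$. This gives
$$\mathcal D'(0)=(\delta B-2\tilde J)(c-\kappa\delta)+J\delta K'(0)+o\bigl((\delta+J_*)(c+\delta)\bigr).\tag{17}$$
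If in addition $J_*\lesssim\delta\lesssim c$, it also gives
$$G=(c+\delta m^{[1]})^2+(\delta B-2\tilde J)\,\delta m^{[2]}+J\delta K^{[2]}+o(c^2).\tag{18}$$
By Lemma 4, a negative $J$ can be absorbed into the error terms. So we assume $J\ge0$, and then $J_*\le2\tilde J$.

On the imaginary axis $\mu=i\tau$, positivity of the kernels gives
$$\operatorname{Re}K^{[2]}\ge0,\qquad \operatorname{Re}m^{[2]}=\frac{m(0)-\operatorname{Re}m}{\tau^2}>0 .$$
Since $\operatorname{Re}m\ge0$, we also have
$$(\operatorname{Im}m^{[1]})^2=(m(0)-\operatorname{Re}m)\operatorname{Re}m^{[2]}\le m(0)\operatorname{Re}m^{[2]}.\tag{19}$$

Suppose $\mathcal D'(0)\ge0$. We claim that $\operatorname{Re}G(i\tau)\gtrsim c^2$.

*Case 1: $\tilde J\le\delta B/8$.* Equation (17) forces $c\ge\kappa\delta/2$, so Eq. (18) applies. By Eqs. (14) and (19),
$$\operatorname{Re}G\ge(c+\delta\operatorname{Re}m^{[1]})^2+\tfrac12\delta^2m(0)\operatorname{Re}m^{[2]}-o(c^2).$$
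If $\delta|m^{[1]}|\le c/2$, the first term is at least $c^2/4$. Otherwise $c\asymp\delta$, and $\tau$ is bounded because $|m^{[1]}|\le2m(0)/|\tau|$. The second term is then $\gtrsim c^2$.

*Case 2: $\tilde J>\delta B/8$.* Now $\delta=O(e^{-\eta L})$, so Eq. (12) gives $\sigma L\to0$. Equation (17) becomes
$$\mathcal D'(0)=\bigl(\delta B-2J+o(J)\bigr)c-J\delta\,|K'(0)|\,(1+o(1)),\qquad |K'(0)|\asymp L .$$
Hence $J\le\delta B$ and $c\gtrsim\delta L$. Equation (18) then gives $\operatorname{Re}G\ge c^2(1-o(1))$.

This proves the claim. For each pulse, $G$ is bounded and analytic in the right half-plane, so $\operatorname{Re}G>0$ there as well. Therefore
$$\operatorname{Re}\frac{\mathcal D(\mu)}{\mu^2}=\mathcal D'(0)\operatorname{Re}\frac1\mu+\operatorname{Re}G>0\qquad(\operatorname{Re}\mu\ge0,\ \mu\ne0).$$
If $\mathcal D'(0)>0$, the only spectrum in the closed right half-plane is thus a simple eigenvalue at zero. Appendix D deduces nonlinear stability.

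If $\mathcal D'(0)<0$, then $\mathcal D$ has a positive zero, because $\mathcal D\sim c^2\mu^2$ at infinity. The spatial exponents of the eigenfunction solve $(\nu^2-s\nu-\alpha-\lambda)(\nu+\mu)=\delta$. As in Proposition 1, two have negative real part and one is positive. The positive one exceeds $\sigma+\eta$, so the eigenfunction is exponentially localized. The pulse is unstable.

### C. The sign of $\mathcal D'(0)$

The link between this sign and the slope of the branch goes back to Evans [16]. Let $\mathbf y$ be the coordinate vector of $\Pi Y$, and write $\operatorname{adj}M(0)=\mathbf y\,\mathbf l^{\mathsf T}$. Let $\Psi(F)$ be $\mathbf l^{\mathsf T}$ applied to the coordinates of $\Pi F-\delta\Pi T\mathcal RQF$ at $\mu=0$. The functional $\Psi$ does not depend on $c$, and it annihilates the range of $\mathcal L(0)$. Moreover,
$$\mathcal D'(0)=\Psi(\mathcal L'(0)Y)=c\,\Psi(Y)-\delta\,\Psi(T_\sigma^2Y).$$
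Letting $c\to0$ in Eq. (17) shows, in both cases above, that $\Psi(T_\sigma^2Y)>0$.

Differentiating Eq. (2) along the family gives $\mathcal L(0)(e^{-\sigma\xi}\dot u)=-\dot sY-\dot\delta\,T_\sigma^2Y$. Applying $\Psi$, we obtain
$$\dot s\,\mathcal D'(0)=-(c\dot\delta+\delta\dot s)\,\Psi(T_\sigma^2Y)=-\dot\varepsilon\,\Psi(T_\sigma^2Y).$$
This proves Proposition 3. ∎

## V. Conclusion

For $\beta>1$, advection can induce a stable pulse exactly when $\beta<\sqrt3$, however large $\varepsilon$ is.

The critical surface of Ref. [3] is
$$\varepsilon=\varepsilon_{cr}(0)\,\bigl(1+A/c_{cr}(0)\bigr).$$
Its derivation assumes that the fold has the same profile for every $A$. By Eq. (11), however, a given profile is critical for at most one $A$. With exact coefficients, the formula is the tangent at $A=0$ to the convex function (4). In the range of Theorem 2 it lies strictly below the true boundary for every $A>-c_0$ other than $A=0$. In particular, it misses all pulses with $-c_0<A\le-c_{cr}(0)$.

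Equation (5) also shows how the two earlier approximations fit together. Put $\delta_*=2c_0/\log(1/c_0)$. Then $\hat\delta\le\delta_*$ always, and $E=o(\hat\delta)$ once $\ell\ge(1+t)\log(1/c_0)$ for a fixed $t>0$. Hence, as $\beta\uparrow\sqrt3$ and uniformly in $A$,
$$\varepsilon_{cr}\sim\begin{cases}\frac14(A+c_0)^2,&0<A+c_0\le2\delta_*,\\[2pt] \delta_*(A+c_0-\delta_*),&A+c_0\ge2\delta_* .\end{cases}$$
The parabola is the leading order of the eikonal threshold [1]. For $A\ge0$ the line agrees to leading order with the tangent above.

The results have three limitations. The exact count covers single pulses with $\beta$ near $\sqrt3$. For other $\beta$ the threshold is sharp only as $\varepsilon\to0$. Stability is proved for perturbations that decay exponentially ahead of the pulse.

## Appendix

### A. Proof of the expansion (9)

Let $\nu=\sqrt6$, the saddle rate at $(s,\delta,h)=0$. Normalize $y=0$ at $v=0$, and take $L\le N\log(3/h)$. By Eq. (7), the quantities $s$, $\delta$ and $y$ are $O(h+e^{-\eta L})$. The formulas
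$$a(0)=-\rho\exp\Bigl(-\int_0^L\Lambda_u\Bigr),\qquad b(L)=\rho\exp\Bigl(-\int_0^L\Lambda_s\Bigr)$$
then give $R_1\asymp b(L)\asymp e^{-\nu L}$. A pulse has $R_1<c_0$, so it suffices to treat $e^{-\nu L}\lesssim h$.

In this range $s,\delta,y=O(h)$. For small $\rho$ both rates exceed $\nu/2$, so $|ab|\lesssim h^{1/2}$. With $y$ and the parameters set to zero on the right-hand side,
$$\Lambda_u=\Lambda_u(a,0)+\Lambda_u(0,b)-\nu+O(h^{1/2}),$$
and likewise for $\Lambda_s$. By Gronwall's inequality, $a$ and $b$ are within $O(h^{1/2}L)$ of the unperturbed solutions on the two axes. Each integral above therefore equals $\nu L+\mathrm{const}+O(h^{1/2}L^2)$.

Choose the constant in $\ell=\nu L+\mathrm{const}$ so that $R_1=E+O(h^{7/5})$. Then $R_2=\mathrm{const}\cdot E+O(h^{7/5})$. Taylor expansion of $S$ and $\Theta$ in Eq. (7) gives
$$s=c_0-\delta-E+O(h^{7/5}),\qquad \delta(\ell+\ell_0)=k_1c_0-k_2E+O(h^{7/5}),\tag{A1}$$
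with absolute constants $\ell_0,k_1,k_2$. The same expansion holds in the far range, where $R_j$ and $E$ are negligible.

Outside the far range, the error functions have tenth derivatives $O(L)$. Landau–Kolmogorov interpolation on unit intervals bounds their first two derivatives by $O(h^{(7/5)(4/5)}L)=O(h^{11/10})$.

To find the constants, use the homoclinic loop at $s=\delta=0$. It belongs to the family, at a value $L_*$. By Eq. (A1), $E(L_*)=c_0+O(h^{7/5})$ and $k_1=k_2$. On the loop,
$$w'^2=\tfrac12w^2\left[(2\beta-w)^2-d^2\right],\qquad d^2=2(3-\beta^2).$$
Therefore $\int w'^2=4\sqrt6+O(h\log(1/h))$, and
$$\int w^2=2\sqrt2\left[2\beta\operatorname{arcosh}\frac{2\beta}d-\sqrt{4\beta^2-d^2}\right]=2\sqrt6\,(\ell_*-2)+o(1).$$
Testing the variational equation with $w'$ gives $\dot s\int w'^2=\dot\delta\int w^2$. Combined with $\dot s=E-\dot\delta+O(h^{11/10})$, this yields $\dot\delta\,(\ell_*+o(1))=2E$. Equation (A1) gives $\dot\delta\,(\ell_*+\ell_0)=k_2E+O(h^{11/10})$. Letting $h\to0$ shows that $k_2=2$ and $\ell_0=0$.

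Finally, $\dot\delta>0$ where $c_0/2\le E\le2c_0$, and $\delta>0$ where $E\le c_0/2$. So $\delta>0$ exactly for $L>L_*$.

### B. Every single pulse belongs to the family

Take single pulses with $\beta\uparrow\sqrt3$. By Proposition 1, $s,\delta\to0$. Translate each so that it descends through $u=-1$ at $\xi=0$. For $\xi\le0$ we have $-\beta<u\le2$, and $v$ increases from $-h$ at rate $O(\delta)$. Equation (2) on $[-2,0]$ then bounds $v(0)$ and $u'(0)$.

A subsequence converges to a solution of $u''+f(u)=v_*$ with $v_*\ge0$. This limit is bounded for $\xi\le0$, stays in $u\le-1$ for $\xi\ge0$, and avoids $\Omega_-$. It therefore tends to the left saddle. If $v_*>0$, that saddle is the strict global maximum of the potential, and the orbit would be unbounded in backward time. Hence $v_*=0$, so $v$ is small for all $\xi\le0$.

The pulse thus enters the box of Eq. (6) along the front, and leaves it at small $v$ after a long time. An exit through $a=\rho$ would enter $\Omega_+$. So it leaves through $a=-\rho$ and follows the back to a neighbourhood of $S_-$, where $v$ stays small.

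If the pulse were not on $W^s(S_-)$, it would leave this neighbourhood. It would then either enter $\Omega_-$ or follow the front across $u=-1$ again. Both are impossible. Hence the pulse solves Eq. (7).

### C. Proof of Lemma 4

Choose $\lambda_0\le\alpha_0/4$ below the nonzero spectrum of $H_\infty$. We first claim that $H-\zeta$ is uniformly bounded below on $L^2_\omega$ for $\operatorname{Re}\zeta\le\lambda_0$ and $|\zeta|\ge\lambda_0/2$.

If not, take approximate null vectors $e^{\omega\xi}p$ with $\|p\|_{L^2}=1$. They satisfy
$$\|p'\|^2+\int\bigl(\sigma^2-f'(u)-\omega^2-\operatorname{Re}\zeta\bigr)|p|^2\to0 .$$
The bracket is at least $\alpha_0/4$ away from the wells. So $p$ is bounded in $H^1$ and retains mass near one well. Taking imaginary parts as well shows that $\zeta$ is bounded. The limit near that well solves $H_\infty p_\infty=\zeta p_\infty$. Its decay rates exceed $|\omega|$, so it is an $L^2$ eigenfunction. This contradicts the choice of $\lambda_0$.

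The same argument applies to the adjoint. The resolvents in different weights agree, since solutions with compactly supported data decay faster than the weights. Contour integration and the maximum principle give the stated bounds.

The argument also works for any smaller disc, so the eigenvalues below $\lambda_0$ tend to zero. By the same compactness, no unit vector in the range of $\Pi$ is orthogonal to both $\phi(\cdot-\xi_j)$. The rank is therefore at most two.

By Eq. (13), $H\phi(\cdot-\xi_j)=O(r)$ with the weight $e^{(\sigma+3\eta)|\xi-\xi_j|}$. Hence so is $(1-\Pi)\phi(\cdot-\xi_j)$, and the rank is two. The vectors $\Pi\phi(\cdot-\xi_j)$ have overlap $O(e^{-(\sigma+3\eta)L})$. Symmetric orthonormalization gives the $\phi_j$ and the bound $J_*\le Ce^{-\eta L}$.

Next, pair the identity $HY=-\delta e^{-\sigma\xi}w$ with $\phi_1$ and $\phi_2$. By Eq. (13),
$$\begin{aligned}
\langle Y,\phi_1\rangle&=n+O(r),&\langle e^{-\sigma\xi}w,\phi_1\rangle&=n\,m(0)+O(r),\\
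e^{\sigma L}\langle Y,\phi_2\rangle&=-n+O(r),&e^{\sigma L}\langle e^{-\sigma\xi}w,\phi_2\rangle&=n(B-m(0))+O(r).
\end{aligned}$$
This gives Eq. (15).

Finally, the normalized ground state $a_1\phi_1+a_2\phi_2$ of $H$ is positive. Pairing it with $\phi(\cdot-\xi_j)$ gives $a_j\ge-Ce^{-(\sigma+3\eta)L}$. If $J<0$, minimality forces $a_1a_2\le0$, so one $|a_j|$ is $O(e^{-(\sigma+3\eta)L})$. The eigenvector relation
$$J(a_2^2-a_1^2)=(H_{11}-H_{22})\,a_1a_2$$
and Eq. (15) then give $J_*\le C\delta e^{-\eta L}$. ∎

### D. Nonlinear stability

We combine a weighted and an unweighted norm, as in Ref. [17]. Fix a pulse with $\mathcal D'(0)>0$, and let $\|\cdot\|_Z$ be the $L^2$ norm with weight $e^{-(\sigma+\eta)\xi}$.

Since $M=c\mu I+O(1)$ at infinity, the resolvent of the linearization on $Z$ is bounded on the closed right half-plane away from zero. It has a simple rank-one pole at zero. The Gearhart–Prüss theorem [18] states that a Hilbert-space semigroup with bounded resolvent on the right half-plane decays exponentially. This applies on the complement of the translation mode.

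Write the solution as $(u,v)(\xi+\theta(t))+(p,q)$, with $(p,q)$ in that complement. The nonlinear term has $Z$-norm at most $C(|\theta|+\|p\|_\infty)\|p\|_Z$. Let $e_0$ be the size of the initial perturbation. While $|\theta|+\|p\|_\infty$ is small, Duhamel's formula gives, for some $\gamma_0>0$,
$$\|(p,q)\|_Z+|\dot\theta|\le Ce_0e^{-\gamma_0t}.$$

Put $\mathcal E=\|p\|_{L^2}^2+\|q\|_{L^2}^2/\varepsilon$. The coupling and transport terms cancel in $\dot{\mathcal E}$, and $f'(u)\le-\alpha_0$ outside a compact set. Hence
$$\dot{\mathcal E}\le-\alpha_0\|p\|_{L^2}^2+C\|p\|_Z^2+C|\dot\theta|\,\mathcal E^{1/2}.$$
So $\mathcal E\le Ce_0^2$. Parabolic smoothing gives $\|p\|_{H^1}\le Ce_0$, which closes the bootstrap, and $\theta$ converges exponentially.

The function $\|p\|_{L^2}^2$ is integrable and Lipschitz in $t$, so it tends to zero. With the $H^1$ bound, $p\to0$ uniformly. ∎
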